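\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{tm}{Theorem}
\newtheorem*{tm*}{Theorem}
\newtheorem{cl}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
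\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tX}{\widetilde X}
\newcommand{\sm}{\mathsf m}
\newcommand{\se}{\mathsf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[K-theory of symmetric varieties]{Algebraic K-theory of symmetric varieties and all their twisted forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the algebraic K-theory of every symmetric variety of a semisimple group, over any field of characteristic not two, through an explicit finite diagram of separable algebras. Outer forms, forms without rational points and disconnected stabilizers are allowed. For an involution $\theta$ of a simply connected group $G$, we show that $K_*(G/G^\theta)$ is a direct sum of K-theories of central simple algebras, each shifted by a virtual representation of a Galois group. The forms of $\SL_{2n}/\Sp_{2n}$ and $\E_6/\F_4$ are covered in every characteristic.
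\end{abstract}

\maketitle

\section*{Introduction}

The K-theory of a homogeneous variety can often be described by means of separable algebras. For projective varieties this goes back to D.\,Quillen \cite{quil} and R.\,Swan \cite{swan}, who also treated affine quadrics. I.\,Panin \cite{panin} settled the case of twisted flag varieties, and A.\,Ananyevskiy and A.\,Samokhin \cite{as} have recently lifted his result to derived categories. Among affine varieties, simply connected groups were studied by M.\,Levine \cite{lev} and I.\,Panin \cite{pan}, and inner forms of $G/H$ with $\rk H=\rk G$ by A.\,Ananyevskiy \cite{an}. M.\,Yakerson \cite{yak} found the K-theory of $\SL_{2n}/\Sp_{2n}$ and $\E_6/\F_4$ and, in characteristic not two, of their twists by cocycles with values in $\Sp_{2n}/\mu_2$ and $\F_4$.

These two varieties are symmetric. In topology, the complex K-theory of all simply connected compact symmetric spaces was determined by H.\,Minami \cite{mi}. Here we solve the algebraic problem for all symmetric varieties of semisimple groups, with arbitrary twisting.

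Let $G$ be a simply connected semisimple group over a field $F$, not necessarily split. We call a homogeneous $G$-variety $X$ \emph{symmetric} if the stabilizer $G_x$ of some point $x\in X(F^{sep})$ satisfies
$$
G^\theta\subseteq G_x\subseteq\{g \mid g^{-1}\theta(g)\in Z(G)\}
$$
for an involution $\theta$ of $G_{F^{sep}}$. If $\chr F\ne2$, this includes every symmetric variety of every semisimple group, viewed as a homogeneous variety of the universal cover. If $\chr F=2$, we also require that $\theta$ preserve a Borel subgroup and a maximal torus in it, and that $G^\theta$ and $G_x$ be smooth. This holds for all forms of $\SL_{2n}/\Sp_{2n}$ and $\E_6/\F_4$. Put
$$
H=G^\theta,\qquad m=\rk G-\rk H,\qquad r=|W^\theta|/|W_H|,
$$
where $W$ and $W_H$ are the Weyl groups of $G$ and $H$ (see \ref{notation}).

\begin{tm*}
For every symmetric variety $X$ there is an explicit simplicial diagram $A_\bullet$ of separable $F$-algebras and bimodules, degenerate above dimension $\rk H$, and an equivalence of spectra $|K(A_\bullet)|\simeq K(X)$.
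\end{tm*}

When $G_x=H$, this leads to a closed formula, in which the shifts need not be integers. Let $E/F'$ be a finite Galois extension with group $\Gamma'$ and let $A$ be a central simple $F'$-algebra. The spectra $K(A\otimes_{F'}L)$, $F'\subseteq L\subseteq E$, with their restrictions and transfers form a genuine $\Gamma'$-spectrum $K_{\Gamma'}(A)$ \cite{bar}. For a virtual real representation $\rho$ of $\Gamma'$ we put
$$
K_{i-\rho}(A)=\pi_i^{\Gamma'}\bigl(S^\rho\wedge K_{\Gamma'}(A)\bigr).
$$
If $\rho$ is trivial of dimension $k$, this is $K_{i-k}(A)$. If $\sigma$ is the sign representation of a quadratic extension $L/F'$, then $K_{*-\sigma}(A)$ is the homotopy of the cofibre of the transfer $K(A_L)\to K(A)$, and $K_{*-(1-\sigma)}(A)$ is that of the cofibre of the restriction $K(A)\to K(A_L)$. The spectrum $K_{\Gamma'}(F')$ was used by Q.\,Bai, S.\,Carmeli, B.\,Juran and F.\,Riedel \cite{bcjr} to describe the K-theory of tori.

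\begin{tm*}
Assume that $G_x=H$ and that $X$ has a rational point or is of inner type. Then there is an isomorphism of graded $K_*(F)$-modules
$$
K_*(X)\simeq\bigoplus_c K_{*-\rho_c}(A_c).
$$
Here $c$ runs over the Galois orbits in an explicit set with $2^mr$ elements, $A_c$ is a central simple algebra over the field of definition of $c$, and $\rho_c$ is an explicit virtual permutation representation. For inner type all $\rho_c$ are integers. If $G$ and $H$ are split $F$-groups, then
$$
K_*(G/H)\simeq K_*(F)\otimes\Lambda(\Z^m)\otimes\Z^r .
$$
\end{tm*}

The module isomorphisms of \cite{yak} are instances of inner type with $r=1$. For an outer form $X$ of $\E_6/\F_4$ with a rational point we get
$$
K_*(X)\simeq K_*(F)\oplus K_{*-\sigma}(F)^2\oplus K_{*-2\sigma}(F),\qquad K_0(X)\simeq\Z\oplus(\Z/2)^3,
$$
so integer shifts do not suffice. We do not study the multiplication in $K_*(X)$.

The main step is a Galois-stable basis of the representation ring $R(H)$. It is modelled on R.\,Steinberg's basis \cite{st2} (compare also \cite{gs}), but exists even when the Galois group fixes no Weyl chamber of $G$. Besides the isomorphisms between restricted fundamental representations used in \cite{mi,yak}, it involves the eigenspaces of $\theta$ in fundamental representations. We pass from equivariant to ordinary K-theory by combining ideas of A.\,Merkurjev \cite{mer}, A.\,Merkurjev and I.\,Panin \cite{mp}, and the splitting principle of \cite{pan}.

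Section 1 contains the basis, and Section 2 the diagram $A_\bullet$. The first theorem is proved for equivariant K-theory in Section 3 and for ordinary K-theory in Section 4. In Section 5 we split the diagram and obtain the second theorem. Section 6 is devoted to examples.

\section{A basis of the representation ring $R(H)$}

Until \ref{nonsmooth} we assume that $G_x$ is smooth. Throughout, $\N=\{0,1,2,\dots\}$.

\subsection{Notation}\label{notation}
We first work over $F^{sep}$ and use the following facts \cite[1.32, 7.5, 8.2]{st1}. The group $H$ is connected and reductive. Fix a Borel subgroup and a maximal torus $B_H\supseteq T_H$ of $H$. The centralizer $T$ of $T_H$ in $G$ is a maximal torus, and $T_H=T^\theta$. Put $\Lambda=X^*(T_H)$. By means of a scalar product invariant under all automorphisms of the root system, identify $\Lambda_\R$ with the $\theta$-fixed part of $X^*(T)_\R$. Then $W^\theta\supseteq W_H$ acts on $\Lambda_\R$ as a reflection group. Its walls are orthogonal to the restrictions of the roots, and its chambers correspond to the $\theta$-stable Borel subgroups containing $T$.

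We will use the following notation.
\begin{itemize}
\item $\Delta$ is the set of vertices of the Dynkin diagram of $G$, $\Omega$ is the set of $\theta$-orbits in $\Delta$, and $P\subseteq\Omega$ is the set of two-element orbits. Thus $|\Omega|=\rk H$ and $|P|=m$.
\item For a chamber $C$ and $o\in\Omega$, the vectors $a_o^C,\omega_o^C\in\Lambda$ are the restrictions of the simple root and the fundamental weight given by $C$ and any $\alpha\in o$, and $s_o^C$ is the reflection in $a_o^C$. The $\omega_o^C$ form a basis of $\Lambda$ and span the cone $\overline C$.
\item $\Lambda^+$ is the set of dominant weights of $H$, and $L(\mu)$ is the simple $H$-module of highest weight $\mu$. A chamber is \emph{dominant} if it lies in the dominant cone of $H$. There are $r$ dominant chambers.
\item $V_\alpha$, $\alpha\in\Delta$, are the simple $G$-modules with fundamental highest weights.
\end{itemize}
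For $\alpha\in o$ and any chamber $C$, the $T_H$-weight $\omega_o^C$ has multiplicity one in $V_\alpha$. All other weights are obtained from it by subtracting sums of the $a^C_{o'}$.

There are linear isomorphisms $u_\alpha\colon V_\alpha\to V_{\theta\alpha}$ with $u_\alpha g=\theta(g)u_\alpha$ for $g\in G$, unique up to scalars. We normalize them so that $u_{\theta\alpha}=u_\alpha^{-1}$. They commute with $H$, so for $o=\{\alpha,\theta\alpha\}$ we may denote the $H$-module $V_\alpha\simeq V_{\theta\alpha}$ by $V_o$.

\subsection{The Galois action}\label{galois}

\begin{lm}\label{unique}
The involution $\theta$ is determined by $H$.
\end{lm}
\begin{proof}
A generic cocharacter of $T_H$ defines a $\theta$-stable Borel subgroup. Two of its simple roots lie in one $\theta$-orbit if and only if they agree on $T_H$. For a simple root $\alpha$, the map $\theta\colon\mathfrak g_\alpha\to\mathfrak g_{\theta\alpha}$ is determined by the space $\mathfrak h\cap(\mathfrak g_\alpha+\mathfrak g_{\theta\alpha})$ of fixed vectors. Hence $H$ determines the effect of $\theta$ on a pinning.
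\end{proof}

The map $g\mapsto g^{-1}\theta(g)$ embeds $G_x/H$ in $Z(G)(F^{sep})$, so the order of $G_x/H$ is invertible in $F$. Choose a finite Galois extension $E/F$ which splits $T$, over which all the objects above are defined, and over which every component of every variety $\{g\mid gx=x'\}$, with $x'$ a Galois conjugate of $x$, has a rational point. Then
$$
\tX=G_E/H\longrightarrow X
$$
is a Galois covering of $G$-varieties over $F$. Its group $\Gamma$ is an extension of $\Gal(E/F)$ by $G_x/H$. An element $\gamma$ with image $\bar\gamma\in\Gal(E/F)$ acts by $gH\mapsto\bar\gamma(g)g_\gamma H$, where $g_\gamma\in G(E)$ and $g_\gamma x=\bar\gamma x$.

The semilinear automorphism $\tau_\gamma=\mathrm{Int}(g_\gamma^{-1})\circ\bar\gamma$ of $G_E$ preserves $H$, so it commutes with $\theta$ by Lemma \ref{unique}. Changing $g_\gamma$ by an element of $H(E)$, we make it preserve $B_H$ and $T_H$. This defines an action of $\Gamma$ on $X^*(T)$, on $\Lambda^+$ and on the dominant chambers. We have $\gamma\omega_o^C=\omega_{\gamma o}^{\gamma C}$, where $\Gamma$ acts on $\Delta$ through the usual action of $\Gal(E/F)$.

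\begin{df}
The variety $X$ is \emph{of inner type} if $\Gamma$ acts trivially on $X^*(T)$.
\end{df}

\subsection{Blocks of chambers}
Fix a $\Gamma$-invariant vector $v\in\Lambda_\R$ that is strictly dominant for $H$, for example the half-sum of the positive roots of $H$. It may lie on walls of $W^\theta$. If $X$ is of inner type, we choose it on no wall. For a dominant chamber $C$ put
$$
\Omega^-_C=\{o\mid(a_o^C,v)<0\},\quad \Omega^0_C=\{o\mid(a_o^C,v)=0\},\quad
\lambda_C=\sum_{o\in\Omega_C^-}\omega_o^C .
$$

\begin{lm}\label{walls}
Let $o\in\Omega_C^0$. Then $\chr F\ne2$, the orbit $o$ consists of one vertex $\alpha$, and the weights $\omega_o^C$ and $s_o^C\omega_o^C=\omega_o^C-a_o^C$ belong to different eigenspaces of $u_\alpha$. The vectors $a_o^C$, $o\in\Omega_C^0$, are pairwise orthogonal.
\end{lm}
\begin{proof}
Identify $\Delta$ with the set of simple roots given by $C$. No root of $H$ is orthogonal to $v$, and $\mathfrak h=\mathfrak g^\theta$. So $\theta$ fixes no nonzero vector in $\sum_{\alpha\in o}(\mathfrak g_{\alpha}+\mathfrak g_{-\alpha})$. It follows that $o=\{\alpha\}$ and that $\theta$ acts on $\mathfrak g_{\pm\alpha}$ by $-1\neq1$. Since $\mathfrak g_{-\alpha}$ anticommutes with $u_\alpha$ and maps the line of weight $\omega_o^C$ onto that of weight $\omega_o^C-a_o^C$, these lines have opposite eigenvalues. If two such vertices $\alpha,\beta$ were adjacent, then $\theta$ would fix $\mathfrak g_{\alpha+\beta}=[\mathfrak g_\alpha,\mathfrak g_\beta]$, and $H$ would have a root orthogonal to $v$.
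\end{proof}

\begin{df}
The \emph{block} of $C$ is its orbit under the group generated by the commuting reflections $s_o^C$, $o\in\Omega_C^0$.
\end{df}

These reflections fix $v$, and their walls are not walls of $H$. So all chambers in a block $b$ are dominant and have the same data, which we denote by $\Omega_b^-$, $\Omega_b^0$ and $\lambda_b$. The blocks partition the dominant chambers and form a $\Gamma$-set $\cB$. Put
$$
O_b=P\sqcup\Omega_b^0 .
$$
To every $o\in O_b$ we attach a two-element set $\hat o$. For $o\in P$ it is $o$ itself. For $o=\{\alpha\}\in\Omega_b^0$ it is the set of eigenspaces of $u_\alpha$, so that $V_o=\bigoplus_{\eps\in\hat o}V_\eps$ as an $H$-module.

For $o\notin\Omega^0_b$ the weight $\omega_o^C$ does not depend on $C\in b$. By Lemma \ref{walls}, choosing $C\in b$ is the same as choosing, for each $o\in\Omega_b^0$, the eigenspace in which $\omega_o^C$ occurs.

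\subsection{Construction of the basis}
Consider triples $(b,n,\eps)$, where $b\in\cB$, $n\in\N^\Omega$, and $\eps$ consists of elements $\eps_o\in\hat o$ for those $o\in\Omega_b^0$ with $n_o>0$. Choose $C\in b$ such that $\omega_o^C$ occurs in $V_{\eps_o}$ for all these $o$, and put
$$
\mu(b,n,\eps)=\lambda_b+\sum_{o\in\Omega} n_o\omega_o^C .
$$
This does not depend on $C$. Let $N(b,n,\eps)$ be the $H$-module obtained from $L(\lambda_b)\otimes\bigotimes_oV_o^{\otimes n_o}$ by replacing one factor $V_o$ with $V_{\eps_o}$ whenever $\eps_o$ is defined.

We write $\nu\prec\mu$ if $\|\nu\|<\|\mu\|$, or if $\|\nu\|=\|\mu\|$ and $(\nu,v)<(\mu,v)$. This partial order on $\Lambda^+$ is $\Gamma$-invariant, and every element has finitely many predecessors.

\begin{prop}\label{basis}
The map $(b,n,\eps)\mapsto\mu=\mu(b,n,\eps)$ is a bijection onto $\Lambda^+$. The module $N(b,n,\eps)$ has $L(\mu)$ as a composition factor exactly once, and its other composition factors are $L(\nu)$ with $\nu\prec\mu$.
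\end{prop}
\begin{proof}
Let $\mu\in\Lambda^+$ and let $t>0$ be sufficiently small. Coordinates in the basis $(\omega_o^C)$ show that
$$
\mu\in\lambda_C+\sum_o\N\,\omega_o^C\iff\mu+tv\in\overline C .
$$
Such a chamber $C$ exists, and it is dominant because $\mu+tv$ is strictly dominant. Write $\mu=\lambda_C+\sum n_o\omega_o^C$. The chambers whose closures contain $\mu+tv$ form one orbit of the stabilizer of this vector. The stabilizer is generated by the $s_o^C$ with $o\in\Omega_C^0$ and $n_o=0$. Thus $\mu$ comes from exactly one triple.

Now fix a triple and $C$ as in the definition of $\mu$. Write $\mu=\sum_{i\ge0}\mu_i$, with $\mu_0=\lambda_b$ and one term $\mu_i=\omega^C_{o_i}$ for each of the other tensor factors of $N=N(b,n,\eps)$. Let $\nu_i$ be a weight of the $i$-th factor, and suppose that $\nu=\sum\nu_i$ lies in $\Lambda^+$. We claim that either $\nu\prec\mu$ or $\nu_i=\mu_i$ for all $i$.

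Choose $w\in W^\theta$ such that $wC$ is dominant and $\nu\in w\overline C$. Since $\nu_i$ lies in the convex hull of $W^\theta\mu_i$, the difference $w\mu_i-\nu_i$ is a nonnegative combination of the $a_o^{wC}$. Therefore
$$
\|\mu\|^2-\|\nu\|^2=\|w\mu-\nu\|^2+2(w\mu-\nu,\nu)\ \ge\ \|w\mu-\nu\|^2 .
$$
So we may assume that $\nu=w\mu$, which forces $\nu_i=w\mu_i$ for all $i$. Then $\nu_0$ is a dominant weight of $L(\lambda_b)$ of the same length as $\lambda_b$. Hence $w\lambda_b=\lambda_b$, and $w$ lies in the group generated by the $s_o^C$, $o\notin\Omega_b^-$. It follows that each $\mu_i-\nu_i$ is a nonnegative combination of the $a_o^C$, $o\notin\Omega_b^-$, and so $(\nu,v)\le(\mu,v)$.

Suppose that equality holds. For $i\geq1$ we then have $\mu_i-\nu_i=\sum_{o\in\Omega_b^0}k_oa_o^C$ with $k_o\in\N$. By Lemma \ref{walls},
$$
0=\|\nu_i\|^2-\|\mu_i\|^2=\sum_{o\in\Omega_b^0}k_o(k_o-\delta_{o,o_i})\|a_o^C\|^2 .
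$$
All terms are nonnegative. So $\nu_i\ne\mu_i$ is possible only if $o=o_i$ lies in $\Omega^0_b$ and $w\omega_o^C=\omega_o^C-a_o^C$. But then $V_{\eps_o}$ is one of the factors of $N$, and $w\omega_o^C$ must be a weight of it. This contradicts Lemma \ref{walls} and proves the claim.

Thus $\mu$ has multiplicity one in $N$ and all other dominant weights of $N$ precede it. The proposition follows, because the dominant weights of $L(\nu)$ other than $\nu$ are shorter than $\nu$.
\end{proof}

\section{Construction of the diagram of separable algebras}\label{constr}

\subsection{Twisting of homogeneous bundles}
The category $\Vect^G(\tX)$ of homogeneous bundles is equivalent to $\Rep_E(H)$. Let $\cE_b$, $\cE_o$ and $\cE_\eps$ be the bundles corresponding to $L(\lambda_b)$, $V_o$ and $V_\eps$. There are $G$-equivariant isomorphisms
\begin{equation}\label{relations}
\cE_o\simeq V_\alpha\otimes\cO_{\tX}\quad(\alpha\in o),\qquad\qquad
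\cE_o\simeq\bigoplus_{\eps\in\hat o}\cE_\eps\quad(o\in\Omega_b^0).
\end{equation}

These bundles need not descend to $X$, so we enlarge $\Gamma$. Let $\tG$ be the group of tuples $(\gamma,(\phi_i)_{i\in\cB\sqcup\Omega})$, where $\gamma\in\Gamma$ and $\phi_i\colon\cE_i\to\cE_{\gamma i}$ is a $G$-equivariant isomorphism covering $\gamma$. We require that $\phi_o$ map the space of sections $V_\alpha$ onto $V_{\gamma\alpha}$ for each $\alpha\in o$.

Every $\gamma$ lifts to $\tG$. Indeed, $\phi_b$ exists because $\gamma\lambda_b=\lambda_{\gamma b}$. Semilinear $G$-isomorphisms $V_\alpha\to V_{\gamma\alpha}$ exist and are unique up to scalars. Since $\tau_\gamma$ commutes with $\theta$, they carry the bundle map defined by $u_\alpha$ to a scalar multiple of the one defined by $u_{\gamma\alpha}$. This gives $\phi_o$, and also shows that $\Gamma$ permutes the eigenbundles $\cE_\eps$. We obtain an exact sequence
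$$
1\to D\to\tG\to\Gamma\to1,\qquad D=(E^\times)^{\cB\sqcup\Omega},
$$
and the family of isomorphisms \eqref{relations} is $\tG$-equivariant. An element $d$ of $\Z[\cB\sqcup\Omega]$ defines a character of $D$. A space or bundle on which $D$ acts by this character is said to have \emph{degree} $d$.

\subsection{Separable algebras}\label{algebras}

\begin{df}
A \emph{graded set} is a $\Gamma$-set $S$ with a $\Gamma$-map $d\colon S\to\Z[\cB\sqcup\Omega]$. The category $\cV(S)$ consists of finite-dimensional $E$-spaces $M=\bigoplus_{s\in S}M_s$ with a semilinear action of $\tG$, covering the action on $S$, such that $M_s$ has degree $-d(s)$.
\end{df}

Let $A(s)$ be the quotient of the skew group ring $E\rtimes\tG_s$ of the stabilizer of $s$ by the relations $z=d(s)(z)^{-1}$, $z\in D$. This is a crossed product of $E$ with $\Gamma_s$. It is a separable $F$-algebra, because the kernel of $\Gamma_s\to\Gal(E/F)$ has order invertible in $F$. If $G_x=H$, it is central simple over $E^{\Gamma_s}$. For finite $S$, the category $\cV(S)$ is equivalent to that of finitely generated modules over $A(S)=\prod_{s\in S/\Gamma}A(s)$.

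\subsection{General construction}\label{general}
Matrices whose entries are vector spaces can be multiplied using $\oplus$ and $\otimes$. By a \emph{diagram} we mean the following $\tG$-equivariant data:
\begin{itemize}
\item a category $\cJ$ with an action of $\Gamma$;
\item for every object $j$, a finite set $\Sigma_j$ and a degree $d(j)$, with $D$ acting trivially on $\Sigma_j$;
\item for every arrow $f\colon j\to j'$, a $\Sigma_{j'}\times\Sigma_j$ matrix $Q_f$ of $E$-spaces of degree $d(j)-d(j')$, with $Q_{\mathrm{id}}$ the unit matrix;
\item associative and unital isomorphisms $Q_{f'f}\simeq Q_{f'}Q_f$.
\end{itemize}
Let $S_p(\cJ)$ be the set of pairs $(j_0\to\dots\to j_p,\ \eps\in\Sigma_{j_0})$, graded by $d(j_0)$. A monotone map $\varphi\colon[q]\to[p]$ defines an exact functor $\cV(S_p(\cJ))\to\cV(S_q(\cJ))$. It multiplies the part of $M$ lying over a chain by the matrix of $j_0\to j_{\varphi(0)}$ and places the result over the chain $j_{\varphi(0)}\to\dots\to j_{\varphi(q)}$.

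This is the usual simplicial replacement of a diagram. It is a simplicial category up to coherent isomorphism, and so gives a simplicial spectrum $K(\cV(S_\bullet(\cJ)))$. An equivariant functor between index categories, together with matrices intertwining the $Q_f$ compatibly with composition, induces a simplicial functor.

\subsection{Application}\label{diagram}
For $o\in O_b$ define a category $\cJ_o$ as follows:
$$
\cJ_o=(\,\sm\rightrightarrows *\,)\quad\text{if }o\in P,\qquad\qquad
\cJ_o=(\,\se\leftarrow\sm\to *\,)\quad\text{if }o\in\Omega_b^0 .
$$
In both cases the arrows $\sm\to*$ are labelled by the vertices $\alpha\in o$. Put
$$
\cJ=\coprod_{b\in\cB}\ \prod_{o\in O_b}\cJ_o .
$$
For an object $j=(b,(j_o))$ let
$$
\Sigma_j=\prod_{j_o=\se}\hat o,\qquad d(j)=b+\sum_{j_o\ne*}o .
$$
For an arrow $f\colon j\to j'$ let $\ell(f)\subseteq\Delta$ be the set of labels of its components, and let $V_f=\bigotimes_{\alpha\in\ell(f)}V_\alpha$. The entry $Q_f(\eps',\eps)$ is $V_f$ if $\eps'$ projects to $\eps$, and $0$ otherwise. Since $\ell(f'f)=\ell(f')\sqcup\ell(f)$, this is a diagram. We write $S_p=S_p(\cJ)$ and $A_p=A(S_p)$.

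For $\eps\in\Sigma_j$ consider the following bundle of degree $d(j)$:
$$
\cE_{j,\eps}=\cE_b\otimes\bigotimes_{j_o=\sm}\cE_o\otimes\bigotimes_{j_o=\se}\cE_{\eps_o}.
$$
The isomorphisms \eqref{relations} give $\cE_{j,\eps}\simeq\bigoplus_{\eps'}Q_f(\eps',\eps)\otimes\cE_{j',\eps'}$, compatibly with composition and with the actions of $G$ and $\tG$. For $M\in\cV(S_p)$ the bundle
$$
\bigoplus_{s=(j_0\to\dots\to j_p,\,\eps)}M_s\otimes_E\cE_{j_0,\eps}
$$
has degree zero. So it is $\Gamma$-equivariant and descends to $X$. These functors form an augmentation $\cV(S_\bullet)\to\Vect(X)$ and define a map
$$
\Theta\colon|K(A_\bullet)|\longrightarrow K(X).
$$

\section{Computation of the equivariant K-theory}\label{equivariant}

Let $\cC$ be either $\cR=\Rep_E(G)$ or $\Vect^G(\tX)$. For a graded set $S$ define $\cC(S)$ in the same way as $\cV(S)$, with $M_s\in\cC$ and with $\tG$ commuting with $G$. If $\cC=\Vect^G(\tX)$ and $S$ is a point of degree zero, then $\cC(S)=\Vect^G(X)$. Since the $V_f$ are $G$-modules, the construction of \ref{diagram} also gives a map
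$$
\Theta^G\colon|K(\cR(S_\bullet))|\longrightarrow K(\Vect^G(X)).
$$

\subsection{Triangular families}
Let $\Xi$ be the $\Gamma$-set of isomorphism classes of simple objects of $\cC$. Suppose it has an invariant partial order $\prec$ in which every element has finitely many predecessors.

\begin{lm}\label{devissage}
Let $(N_\mu)_{\mu\in\Xi}$ be a $\tG$-equivariant family of objects of $\cC$, with $N_\mu$ of degree $d(\mu)$. Assume that $\mu$ occurs once in $N_\mu$ and that all other composition factors precede $\mu$. For a graded set $S$, grade $S\times\Xi$ by $d(s)+d(\mu)$. Then the functor
$$
\cV(S\times\Xi)\to\cC(S),\qquad (M_{s,\mu})\mapsto\Bigl(\bigoplus_\mu M_{s,\mu}\otimes N_\mu\Bigr)_s
$$
induces an equivalence on K-theory. This remains true after extending scalars to any field $F'\supseteq F$.
\end{lm}
\begin{proof}
The socle filtrations of the $N_\mu$ and the isotypic decompositions of their quotients are preserved by $\tG$. Hence the $\mu$-isotypic parts $L_\mu$ of $\mathrm{gr}\,N_\mu$ form an equivariant family of simple objects. These are absolutely simple, so there are equivariant isomorphisms
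$$
\mathrm{gr}\,N_\mu\simeq L_\mu\oplus\bigoplus_{\nu\prec\mu}\Hom(L_\nu,\mathrm{gr}\,N_\mu)\otimes L_\nu .
$$
The functor defined by the family $(L_\mu)$ is an equivalence of $\cV(S\times\Xi)$ with the subcategory of those objects of $\cC(S)$ whose components are semisimple in $\cC$. By d\'evissage it induces an isomorphism $\iota$ on K-groups. By additivity, the functor defined by $(N_\mu)$ induces $\iota\circ(1+\eta)$, where $\eta$ maps the summand of an orbit in $\Xi$ to the summands of preceding orbits. Since $\eta$ is locally nilpotent, $1+\eta$ is invertible.

After extension of scalars, $E$ is replaced by the finite product of fields $E\otimes_FF'$. Over each of these fields the $L_\mu$ are still all the simple objects, and the same proof applies.
\end{proof}

\subsection{The monomial diagram}
Let $\cP$ be the category with objects $(j,a)$, where $j\in\cJ$ and $a\in\N^\Delta$, and with one arrow $(j,a)\to(j',a+\ell(f))$ for every $f\colon j\to j'$. Here a subset of $\Delta$ is identified with its characteristic function. Put $\Sigma_{(j,a)}=\Sigma_j$ and $d(j,a)=d(j)+\bar a$, where $\bar a$ is the image of $a$ in $\Z[\Omega]$. The matrices are those of $\cJ$ with every $V_f$ replaced by $E$. Then $\cP$ is a diagram, and $S_p(\cP)=S_p\times\N^\Delta$.

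Tensoring with $V^{a}=\bigotimes_\alpha V_\alpha^{\otimes a_\alpha}$ defines functors
\begin{equation}\label{monomial}
\cV(S_p(\cP))\longrightarrow\cR(S_p).
\end{equation}
They form a simplicial functor by means of the isomorphisms $V^a\otimes V_f\simeq V^{a+\ell(f)}$ which put each new factor $V_\alpha$ last among the copies of $V_\alpha$. These isomorphisms are equivariant. They respect composition because no label occurs twice along a chain.

The module $V^a$ contains the simple module of highest weight $a$ once, and its other composition factors have shorter highest weights. By Lemma \ref{devissage}, \eqref{monomial} is an equivalence on K-theory for every $p$.

The degree is constant along the arrows of $\cP$. Hence $\cP$ is the disjoint union of its parts $\cP_{b,n}$ of degree $b+n$, with $n\in\N^\Omega$. Each part is a product of posets indexed by $o\in\Omega$. The factor is a point if $o\notin O_b$ or $n_o=0$. Otherwise it is
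\begin{align*}
&*\leftarrow\sm\to*\leftarrow\dots\leftarrow\sm\to*\quad\text{with $2n_o+1$ vertices}&&\text{if }o\in P,\\
&\se\leftarrow\sm\to*&&\text{if }o\in\Omega_b^0 .
\end{align*}
Call the middle vertex of the first poset, and the vertex $\se$ of the second, its \emph{centre}. The products of centres form a $\Gamma$-stable discrete subcategory $\cP_0\subseteq\cP$, with one object in each $\cP_{b,n}$.

\begin{lm}\label{contraction}
The map $K(\cV(S_0(\cP_0)))\to|K(\cV(S_\bullet(\cP)))|$ is an equivalence, also after any extension of $F$.
\end{lm}
\begin{proof}
We may treat one $\Gamma$-orbit of pairs $(b,n)$ at a time. In all factors simultaneously, delete the end vertices other than the centre, and repeat until only the centres remain. Each step is an equivariant inclusion $\cP''\subseteq\cP'$. It has an equivariant monotone retraction $\kappa$, which in each factor moves a deleted vertex to its neighbour.

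At odd steps the deleted vertices have type $*$. Then $\kappa(y)\le y$, and the matrix of this arrow is the unit matrix. At even steps they have type $\sm$, and $y\le\kappa(y)$. In both cases we get an equivariant functor $k\colon[1]\times\cP'\to\cP'$ joining $\kappa$ and the identity. It is covered by natural matrices from $\Sigma_y$ to $\Sigma_{k(t,y)}$: the unit matrix in the first case, and the matrix of $y\to k(t,y)$ in the second. So $\kappa$ induces a left inverse of the inclusion, and $k$ induces a simplicial homotopy between the other composite and the identity of $K_q(\cV(S_\bullet(\cP')))$, for every $q$. The spectral sequence of a simplicial spectrum now shows that each inclusion induces an equivalence of realizations.
\end{proof}

\begin{prop}\label{eq}
The map $\Theta^G$ is an equivalence, also after any extension of $F$.
\end{prop}
\begin{proof}
The set $S_0(\cP_0)$ is the set of triples $(b,n,\eps)$. The composite
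$$
\cV(S_0(\cP_0))\to\cV(S_0(\cP))\to\cR(S_0)\to\Vect^G(X)
$$
is given by the equivariant family $V^a\otimes\cE_{j,\eps}$, where $(j,a)$ is the centre of $\cP_{b,n}$. The fibre of this bundle at the base point is $N(b,n,\eps)$. By Proposition \ref{basis}, taking the leading composition factor identifies the $\Gamma$-set of triples with $\Lambda^+$, and Lemma \ref{devissage} applies. So the composite is an equivalence on K-theory. The first two functors give equivalences of realizations, and hence so does the third.
\end{proof}

\section{Computation of the K-theory of $X$}

\subsection{Forgetting the group action}\label{forget}
The simplicial operators of $\cV(S_\bullet)$ are given by $G$-equivariant bimodules over the algebras $A_p$, on which $G$ acts trivially. The augmentation is given by $G$-equivariant bundles on $X$ with right $A_p$-actions. Let $F'\supseteq F$ be a field, $G'\subseteq G_{F'}$ a smooth subgroup and $Y$ a quasi-projective $G'$-scheme over $F'$. Tensoring with the same bimodules and bundles defines
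$$
h^{G'}(Y)=\mathrm{cofibre}\bigl(|K'(G';Y,A_\bullet)|\to K'(G';X\times_FY)\bigr).
$$
Here $K'(G';Y,A)$ is the K-theory of equivariant coherent $\cO_Y\otimes_FA$-modules. We write $h^{G'}(F')$ when $Y$ is a point, and omit $G'$ when it is trivial. Proposition \ref{eq} says that $h^G(F')=0$ for all $F'$.

The bimodules do not depend on $Y$, so tensoring with them commutes with inverse images and with all higher direct images. Therefore $h$ inherits the following standard properties of $K'$-theory \cite{quil,th}, whose proofs are not affected by the coefficients $A_p$:
\begin{itemize}
\item localization sequences and passage to generic points;
\item invariance under torsors of equivariant vector bundles;
\item the equivalences $h^{G'}(G'/G'')\simeq h^{G''}(F')$;
\item flat pull-backs, projective push-forwards (defined on acyclic sheaves) and the action of $K_0(G';Y)$, with the base change and projection formulas.
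\end{itemize}

\begin{lm}\label{diagonal}
Suppose that $G_{F'}$ has a Borel subgroup $B$, and let $Y=G_{F'}/B$. In $K_0(G;Y\times Y)$ the class $\delta$ of the diagonal is a sum of elements $\tr_{F_w/F'}(e_w\boxtimes f_w)$, with $F_w/F'$ finite separable and $e_w,f_w\in K_0(G;Y_{F_w})$.
\end{lm}
\begin{proof}
Let $T'\subseteq B$ be a maximal torus, so that $K_0(G;Y)=R(T')$. Over a separable closure, $K_0(G;Y\times Y)=R(T')\otimes_{R(G)}R(T')$ by \cite[Prop.~4.1]{mer}. There $R(T')$ has an $R(G)$-basis consisting of the characters
$$
e_w=w^{-1}\Bigl(\sum_{\alpha\in\Delta,\ w^{-1}\alpha<0}\omega_\alpha\Bigr),\qquad w\in W,
$$
where the $\omega_\alpha$ are the fundamental weights \cite[Theorem 2.2]{st2}. So $\delta=\sum_w e_w\boxtimes f_w$ with unique $f_w$. The Galois group permutes the $e_w$, and hence the $f_w$. Thus $e_w$ and $f_w$ belong to $R(T'_{F_w})$, where $F_w$ is the field of definition of $w$.

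It remains to check that $K_0(G;Y\times Y)=K_0(T';Y)$ injects into the same group over the separable closure. By the Bruhat decomposition, it is generated by the transfers of $R(T'_{F_w})\cdot[\cO_{Y_w}]$, where $Y_w$ runs over the Schubert varieties up to Galois conjugacy. Over the separable closure the classes $[\cO_{Y_w}]$ form an $R(T')$-basis, which gives the injectivity.
\end{proof}

\begin{prop}\label{vanish}
$h(F)=0$.
\end{prop}
\begin{proof}
First let $F'$ be a field over which $G$ is quasi-split, and keep the notation of Lemma \ref{diagonal}. Let $\pi$ be the structure map of $Y$. For $z\in\pi_*h^G(Y)$ we have
$$
z=p_{1*}(\delta\cdot p_2^*z)=\sum\tr_{F_w/F'}\bigl(e_w\cdot\pi^*\pi_*(f_w\cdot z_{F_w})\bigr)=0,
$$
because $h^G(F_w)=0$. So $h^B(F')=0$. The height filtration of the unipotent radical presents $B/T'$ as an iterated torsor under $B$-equivariant vector bundles. Hence $h^{T'}(F')=h^B(B/T')=0$, and the same holds over every extension of $F'$.

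The fundamental weights form a basis of $X^*(T')$ permuted by the Galois group. For $I\subseteq\Delta$ and an extension $F''/F'$ over which $I$ is defined, let $\mathbb A^I_{F''}$ be the representation of $T'_{F''}$ with weights $\omega_\alpha$, $\alpha\in I$. Let $U^I_{F''}$ be its open orbit. Homotopy invariance gives $h^{T'}(\mathbb A^I_{F''})=0$. The complement of $U^I_{F''}$ is stratified by varieties $U^{I'}$, $I'\subsetneq I$, over finite extensions of $F''$. By localization and induction on $|I|$ we get $h^{T'}(U^I_{F''})=0$. Since $U^\Delta_{F'}\simeq T'$, it follows that $h(F')=h^{T'}(T')=0$.

Finally, let $Y$ be the variety of Borel subgroups of $G$ over $F$. The group $G$ is quasi-split over every residue field of $Y$, so $h(Y)=0$ by localization and noetherian induction. As $\chi(Y,\cO_Y)=1$, pull-back from $h(F)$ to $h(Y)$ followed by push-forward is the identity on homotopy groups. Thus $h(F)=0$.
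\end{proof}

\subsection{Non-smooth stabilizers}\label{nonsmooth}
By our conventions these occur only in odd characteristic dividing the order of $Z(G)$. The map $z\mapsto z^{-1}\theta(z)$ is then an automorphism of the part of $Z(G)^0$ inverted by $\theta$. So the identity component of $G_x$ is $H\times Z_0$ for a subgroup $Z_0$ of this part. Put $\tX=G_E/(H\times Z_0)$. The group $G/Z_0$ acts on $X$ with smooth stabilizers, so \ref{galois} applies with $g_\gamma\in(G/Z_0)(E)$. The rest of Section 1 is unchanged.

Let $\cT\simeq\Rep_E(Z_0)$ be the tensor category of homogeneous bundles on $\tX$ on whose fibre $H$ acts trivially. It is semisimple and $\Gamma$-stable, and its simple objects are finitely many line bundles $\mathcal L_\chi$, $\chi\in X^*(Z_0)$. We make three changes in Sections \ref{constr} and \ref{equivariant}.
\begin{enumerate}
\item $E$-spaces are replaced by objects of $\cT$, and $\cR$ by the category of $G$-modules in $\cT$. Such a module gives a homogeneous bundle by the diagonal action.
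\item $\cE_b$, $\cE_o$ and $\cE_\eps$ are defined with the trivial action of $Z_0$ on the fibre.
\item $V_\alpha$ is replaced by the $G$-module $V_\alpha\otimes\mathcal L_{\chi}^{-1}$ in $\cT$, where $Z_0$ acts on $V_\alpha$ by $\chi$. The maps $\phi_o$ are required to come from semilinear isomorphisms of these modules.
\end{enumerate}
Then \eqref{relations} holds, and $\tG$ is again an extension of $\Gamma$ by $D$. For finite $S$, the category $\cV(S)$ is that of modules over a product of separable crossed products, now indexed by the orbits in $S\times X^*(Z_0)$. In Lemma \ref{devissage} we take for $\Xi$ the dominant weights of $G$ or $H$. Its proof applies because every semisimple object of $\cC$ is canonically $\bigoplus_\mu M_\mu\otimes L_\mu$ with $M_\mu\in\cT$. Lemma \ref{contraction} uses only the shape of $\cP$, and \ref{forget} uses only Proposition \ref{eq}. Therefore Proposition \ref{vanish} holds in this case too.

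\subsection{Final result}
Let $A_p^{nd}$ be the factor of $A_p$ given by the chains without identity arrows. Every arrow of such a chain changes at least one coordinate $\sm$, so its length is at most $\max_b|O_b|\le\rk H$. Proposition \ref{vanish} now gives the following.

\begin{tm}\label{main}
For every symmetric variety $X$ the map $\Theta\colon|K(A_\bullet)|\to K(X)$ is an equivalence. In particular, there is a spectral sequence
$$
E^1_{p,q}=K_q(A_p^{nd})\Longrightarrow K_{p+q}(X),\qquad 0\le p\le\rk H,
$$
and $K_0(X)$ is the cokernel of $d_0-d_1\colon K_0(A_1^{nd})\to K_0(A_0)$.
\end{tm}

\section{Computation of $K_*(X)$ as a graded $K_*(F)$-module}

In this section $G_x=H$, so that $\tX=X_E$ and $\Gamma=\Gal(E/F)$. We assume that $X$ has a rational point or is of inner type.

\subsection{The summands}\label{summands}
Let $\mathcal I$ be the $\Gamma$-set of pairs $c=(b,I)$ with $b\in\cB$ and $I\subseteq O_b$, graded by $d(c)=b+\sum_{o\in I}o$. A block $b$ has $2^{|\Omega_b^0|}$ chambers, so $|\mathcal I|=2^mr$. Let $A_c=A(c)$ be the central simple algebra over $F_c=E^{\Gamma_c}$ defined in \ref{algebras}.

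If $x$ is rational, then $\tG_c$ acts on the fibre $L(\lambda_b)\otimes\bigotimes_{o\in I}V_o$, which has degree $d(c)$. Therefore
\begin{equation}\label{tits}
A_c\sim\End_E\Bigl(L(\lambda_b)\otimes\bigotimes_{o\in I}V_o\Bigr)^{\Gamma_c}
\end{equation}
in the Brauer group of $F_c$. So $A_c$ is given by the construction of Tits \cite{tits}.

Let $\sigma_o$ be the sign representation of the action of $\Gamma_o$ on $\hat o$. Put $\rho_o=\sigma_o$ for $o\in P$ and $\rho_o=1-\sigma_o$ for $o\in\Omega_b^0$. Define
$$
\rho_c=\sum_{o\in I/\Gamma_c}\mathrm{Ind}_{\Gamma_c\cap\Gamma_o}^{\Gamma_c}\,\rho_o .
$$
This virtual representation of $\Gamma_c$ has dimension $|I\cap P|$.

\subsection{Splitting of the diagram}
For $c=(b,I)$ let $\cJ_c=\prod_{o\in I}\cJ_o$. We make $\cJ'=\coprod_{c\in\mathcal I}\cJ_c$ into a diagram as follows. All objects of $\cJ_c$ have degree $d(c)$. The set $\Sigma_j$ is empty if some $j_o=*$, and is $\prod_{j_o=\se}\hat o$ otherwise. The entry $Q_f(\eps',\eps)$ is $E$ if $\eps'$ projects to $\eps$, and $0$ otherwise.

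\begin{lm}\label{split}
$|K(\cV(S_\bullet(\cJ)))|\simeq|K(\cV(S_\bullet(\cJ')))|$.
\end{lm}
\begin{proof}
There are $\tG$-equivariant families of $E$-spaces $U_o$, $U_\eps$ of degree $o$, and of linear isomorphisms
\begin{equation}\label{point}
U_o\simeq V_\alpha\quad(\alpha\in o),\qquad\qquad U_o\simeq\bigoplus_{\eps\in\hat o}U_\eps\quad(o\in\Omega_b^0).
\end{equation}
If $X$ has a rational point, take the fibre of \eqref{relations} there. If $X$ is of inner type, then all $\Omega_b^0$ are empty and $\Gamma$ fixes $\Delta$ pointwise. In this case $V_\alpha$ and $V_{\theta\alpha}$ are modules of the same dimension over one central simple algebra (see \ref{algebras}), so they are isomorphic.

For $c=(b,I)$ consider the projection $\prod_{o\in O_b}\cJ_o\to\cJ_c$. Send a space lying over $(j,\eps)$ to zero if $j_o=*$ for some $o\in I$. Otherwise tensor it with
$$
\bigotimes_{o\notin I,\ j_o=\sm}U_o\ \otimes\bigotimes_{o\notin I,\ j_o=\se}U_{\eps_o}
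$$
and place it over the projection of $(j,\eps)$. By \eqref{point} this intertwines the matrices of the two diagrams. Taking all $c$ together gives a simplicial functor $\cV(S_\bullet(\cJ))\to\cV(S_\bullet(\cJ'))$.

Define the support of a chain in $\cJ$ as the set of $o$ such that the $o$-coordinate of its first object is not $*$. The chain is constant in the coordinates outside its support. So sorting chains by their supports identifies the graded sets $S_p(\cJ)$ and $S_p(\cJ')$. Under this identification our functor is the direct sum of the identity and of functors that strictly decrease the support. Hence it is an equivalence on K-theory for each $p$.
\end{proof}

The right-hand side of Lemma \ref{split} is a direct sum over the orbits in $\mathcal I$.

\begin{lm}\label{spheres}
The summand of the orbit of $c$ has homotopy groups $K_{*-\rho_c}(A_c)$.
\end{lm}
\begin{proof}
We use the following facts about the functor $\Sigma^\infty_+$ from spans of finite $\Gamma_c$-sets to genuine $\Gamma_c$-spectra (see \cite{bar}, \cite[\S9]{bh} and \cite[Theorem A]{chll}). The fixed points of $\Sigma^\infty_+S\wedge K_{\Gamma_c}(A_c)$ are $K(A_c\otimes_{F_c}F_S)$, naturally in spans, where $F_S$ is the \'etale algebra of $S$. The functor takes products and coinductions to smash products and Hill--Hopkins--Ravenel norms. These commute with geometric realization, and the norm of $S^\rho$ is $S^{\mathrm{Ind}\,\rho}$.

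All entries of the matrices of $\cJ_c$ are $E$ or $0$. So $S_\bullet(\cJ_c)$ is a simplicial object in spans of finite $\Gamma_c$-sets, and the summand in question is
$$
\bigl(|\Sigma_+^\infty S_\bullet(\cJ_c)|\wedge K_{\Gamma_c}(A_c)\bigr)^{\Gamma_c}.
$$
This simplicial object is the product, indexed by the $\Gamma_c$-set $I$, of the corresponding objects for single $o$. It therefore suffices to identify the realization for one $o$ with $S^{\rho_o}$.

For $o\in P$ we get the nerve of $\sm\rightrightarrows*$ with base point $*$. This is a circle whose two edges are permuted like $\hat o$, that is, $S^{\sigma_o}$. For $o\in\Omega_b^0$ we get the homotopy pushout of $\Sigma^\infty_+\hat o\leftarrow S^0\to0$, where the first map is the transfer. Dualizing the cofibre sequence $\hat o_+\to S^0\to S^{\sigma_o}$ shows that it is $S^{1-\sigma_o}$.
\end{proof}

\subsection{Final result}
All the functors used are $F$-linear. Theorem \ref{main} and Lemmas \ref{split} and \ref{spheres} therefore give the following.

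\begin{tm}\label{sum}
Let $X$ be a symmetric variety with $G_x=G^\theta$ which has a rational point or is of inner type. Then there is an isomorphism of graded $K_*(F)$-modules
$$
K_*(X)\simeq\bigoplus_{c\in\mathcal I/\Gamma}K_{*-\rho_c}(A_c).
$$
\end{tm}

\begin{cl}\label{inner}
If $G_x=G^\theta$ and $X$ is of inner type, then
$$
K_*(X)\simeq\bigoplus_{C}\ \bigoplus_{I\subseteq P}K_{*-|I|}(A_{(C,I)}),
$$
where $C$ runs over the $r$ dominant chambers and the algebras are central simple over $F$. If $G$ and $H$ are split $F$-groups, then $K_*(G/H)\simeq K_*(F)\otimes\Lambda(\Z^m)\otimes\Z^r$.
\end{cl}
\begin{proof}
For inner type the blocks are single chambers, and $\Gamma$ acts trivially on them and on $\Delta$. In the split case we may take $E=F$.
\end{proof}

\section{Examples}

For a set $I$ of integers we write $s(I)=\sum_{i\in I}i$. In each example, $\sigma$ is the sign representation of a quadratic \'etale $F$-algebra $L$. It is trivial if $L$ is split.

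\subsection{Forms of $\SL_{2n}/\Sp_{2n}$ and $\E_6/\F_4$}
Let $F$ have any characteristic, and let $X$ be such a form with a rational point. Let $L$ describe the Galois action on $\Delta$. Here $W_H=W^\theta$, so there is one block, with $\lambda_b=0$ and $O_b=P$. All $\sigma_o$ equal $\sigma$.

In the first case the stabilizer is $\Sp(A,\tau)$ for an algebra $A$ of degree $2n$, and its $i$-th fundamental weight has Tits algebra $A^{\otimes i}$ up to Brauer equivalence. The Tits algebras of $\F_4$ are trivial. By \eqref{tits} we obtain, respectively,
\begin{gather*}
K_*(X)\simeq\bigoplus_{I\subseteq\{1,\dots,n-1\}}K_{*-|I|\sigma}(A^{\otimes s(I)}),\\
K_*(X)\simeq K_*(F)\oplus K_{*-\sigma}(F)^2\oplus K_{*-2\sigma}(F).
\end{gather*}
For split $L$ these are the formulas of \cite{yak}. If $L$ is a field, the cofibre sequence $\hat o_+\wedge S^{k\sigma}\to S^{k\sigma}\to S^{(k+1)\sigma}$ gives exact sequences
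$$
K_{i-k}(A_L)\to K_{i-k\sigma}(A)\to K_{i-(k+1)\sigma}(A)\to K_{i-k-1}(A_L).
$$
In particular $K_{-k\sigma}(F)=\Z/2$ for $k\ge1$, and $K_0(X)\simeq\Z\oplus(\Z/2)^3$ for outer forms of $\E_6/\F_4$. Their K-theory is thus not a sum of integer shifts of K-theories of separable algebras.

\subsection{Other split varieties}
From now on $\chr F\ne2$. For the remaining outer involutions of simple groups, Corollary \ref{inner} applies with the following numbers.
$$
\begin{array}{c|c|c}
G/H&m&r\\\hline
\SL_{2n+1}/\SO_{2n+1}&n&1\\
\SL_{2n}/\SO_{2n}&n-1&2\\
\Spin_{2p+2q+2}/(\Spin_{2p+1}\cdot\Spin_{2q+1})&1&\binom{p+q}{p}\\
\E_6/\mathrm{PSp}_8&2&3
\end{array}
$$

\subsection{Orthogonal involutions}
Let $A$ be a central simple algebra of degree $2n$ with an orthogonal involution $\tau$. Let $L$ be the quadratic algebra given by the discriminant of $\tau$, and let $X=\SL_{1,A}/\SO(A,\tau)$. If $L$ is a field, take $v=(n-1,\dots,1,0)$. The two dominant chambers form one block and are interchanged by $\Gal(L/F)$. We have $\lambda_b=0$, and $\Omega_b^0$ consists of the middle vertex of $\Delta$. Hence
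$$
K_*(X)\simeq\bigoplus_{I\subseteq\{1,\dots,n-1\}}\Bigl(K_{*-|I|}(A^{\otimes s(I)})\oplus K_{*-|I|-(1-\sigma)}(A^{\otimes(s(I)+n)})\Bigr).
$$
For split $L$ the same formula follows from Corollary \ref{inner}.

\subsection{Quadratic subfields}
Let $A$ have degree $2n$ and contain a quadratic field extension $L$ of $F$. Let $X$ be the quotient of $\SL_{1,A}$ by the centralizer of $L$, and let $v$ be the half-sum of the positive roots of $H$.

The dominant chambers are the shuffles of $1,\dots,n$ and $1',\dots,n'$. Two shuffles lie in one block if they differ by transpositions of adjacent letters $i,i'$. The group $\Gal(L/F)$ interchanges $i$ and $i'$ for all $i$. It fixes only the block of $1\,1'\,2\,2'\cdots n\,n'$, for which $\lambda_b=0$ and $\Omega_b^0=\{1,3,\dots,2n-1\}$. Therefore
$$
K_*(X)\simeq\bigoplus_{I\subseteq\{1,3,\dots,2n-1\}}K_{*-|I|(1-\sigma)}(A^{\otimes s(I)})\ \oplus\ \bigoplus_{i=1}^{t}K_*(B_i),
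$$
where $t=\frac12\bigl(\binom{2n}{n}-2^n\bigr)$ and the $B_i$ are central simple $L$-algebras given by \eqref{tits}.

\end{document}
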